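\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amssymb,amsmath}

\begin{document}

\title{A short proof for maximum weight stable sets in
$(P_6,\mbox{bull})$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof for MWSS in $(P_6,\mbox{bull})$-free graphs}
\institute{}

\maketitle

\begin{abstract}
Maffray and Pastor proved that a maximum weight stable set of a
$(P_6,\mbox{bull})$-free graph on $n$ vertices can be computed in time
$O(n^7)$.  We give a short elementary proof of this result, with the
better bound $O(n^5)$.  The algorithm reduces the problem to bipartite
graphs by contracting homogeneous sets and branching on vertices.

\medskip

{\it Keywords}: stable set, $P_6$-free graph, bull-free graph,
homogeneous set, polynomial algorithm
\end{abstract}

\section{Introduction}

A set of vertices of a graph is \emph{stable} if no edge has both ends
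in it.  The input of the {\sc maximum weight stable set problem}
(MWSS) is a graph $G$ with a weight function
$w:V(G)\rightarrow\mathbb{N}$, and the goal is a stable set whose total
weight is as large as possible.  As usual, arithmetic operations on
weights are counted at unit cost.

We call $G$ \emph{$F$-free} when none of its induced subgraphs is
isomorphic to $F$, and we write $P_k$ for the $k$-vertex path.  By a
theorem of Alekseev \cite{Alex}, MWSS is NP-hard in $F$-free graphs for
every connected $F$ other than a path or a subdivided claw.
Lokshtanov, Vatshelle and Villanger \cite{LVV} gave a polynomial
algorithm for $P_5$-free graphs, and Grzesik, Klimo\v{s}ov\'a, Pilipczuk
and Pilipczuk \cite{GKPP} gave one for $P_6$-free graphs, through a long
analysis of minimal chordal completions.

A \emph{bull} consists of an induced path $p$-$q$-$r$-$s$ and a fifth
vertex $t$ adjacent to exactly $q$ and $r$ (Figure~\ref{fig:bull}).  We
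always list the vertices of a bull in the order $p,q,r,s,t$.  Maffray
and Pastor \cite{MP} solved MWSS in time $O(n^7)$ in
$(P_6,\mbox{bull})$-free graphs.  Their proof studies in detail how
vertices attach to a $5$-cycle.  It also uses the Strong Perfect Graph
Theorem \cite{CRST}, Penev's algorithm for bull-free perfect graphs
\cite{Penev}, and the bounded clique-width of
$(P_6,\mbox{triangle})$-free graphs \cite{BKM}.  Their later polynomial
algorithm for $(P_7,\mbox{bull})$-free graphs \cite{MP7} also depends
on \cite{CRST} and \cite{Penev}.  We use none of these tools, and we
obtain the theorem of \cite{MP} with a smaller exponent.

\begin{figure}[ht]
\unitlength=0.08cm
\thicklines
\begin{center}
\begin{picture}(48,22)(0,-6)
\multiput(0,0)(16,0){4}{\circle*{1.8}}
\put(24,12){\circle*{1.8}}
\put(0,0){\line(1,0){48}}
\put(16,0){\line(2,3){8}}
\put(32,0){\line(-2,3){8}}
\put(-1,-5){$p$}\put(15,-5){$q$}\put(31,-5){$r$}\put(47,-5){$s$}
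\put(26,12){$t$}
\end{picture}
\end{center}
\caption{The bull $\{p,q,r,s,t\}$.}
\label{fig:bull}
\end{figure}

\begin{theorem}\label{thm:main}
There is an algorithm that solves MWSS in time $O(n^5)$ on $n$-vertex
$(P_6,\mbox{bull})$-free graphs.
\end{theorem}
The idea is to perform the same step twice: pass to prime graphs, then
delete a vertex together with its neighbors.  The first vertex may be
arbitrary.  If the second one is well chosen, what remains is
bipartite.  Each of the two rounds costs a factor $O(n)$, and the
bipartite case costs $O(n^3)$.

\medskip

We now fix the terminology.  The set of neighbors of a vertex $v$ is
$N(v)$, and $N[v]=N(v)\cup\{v\}$.  For an induced subgraph $H$ we put
$N_H(v)=N(v)\cap V(H)$.  The subgraphs induced by a set $S$ and by
$V(G)\setminus S$ are written $G[S]$ and $G\setminus S$, and
$G\setminus N[v]$ is the \emph{non-neighborhood} of $v$ in $G$.  A
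vertex outside $S$ is \emph{complete} to $S$ if all vertices of $S$ are
its neighbors, \emph{anticomplete} to $S$ if none is, and \emph{mixed}
on $S$ otherwise.  If no vertex outside $S$ is mixed on $S$, then $S$
is \emph{homogeneous}; it is \emph{proper} if moreover
$2\le |S|<|V(G)|$.  Graphs without proper homogeneous sets are called
\emph{prime}.  A \emph{hereditary} class is one that is closed under
taking induced subgraphs.

All the structural information that we need is in the next statement.

\begin{theorem}\label{thm:structure}
Let $u$ be a vertex of a prime $(P_6,\mbox{bull})$-free graph $G$, and
let $H$ be a non-empty prime induced subgraph of $G\setminus N[u]$.
Then some vertex of $H$ has a bipartite non-neighborhood in $H$.
\end{theorem}
We prove it in Section~\ref{sec:proofs}, from the definitions alone.
Two ingredients of the proof have precedents.  Lemma~\ref{lem:mixed} is
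a general form of an argument that produces homogeneous sets in
bull-free graphs.  Versions of it are due to Chudnovsky and Safra
\cite{CS} and to Brandst\"adt and Mosca \cite[Section~4]{BMbull}, and
the umbrella lemma of \cite{MP} is of the same kind.  Also, splitting
the non-neighborhood of a vertex $x$ according to adjacency to a
neighbor $d$ of $x$, and then choosing an extremal neighbor of $d$, is
a method of Brandst\"adt and Mosca \cite{BM7} that is used again in
\cite{MP7}.  These two papers apply it to a component of the
non-neighborhood, in order to destroy $5$-cycles.  Here it is applied
to a \emph{prime} subgraph of the non-neighborhood, and this is what
removes the case analysis.

\medskip

The rest of this section derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:structure}.  Two classical algorithms serve as
subroutines.  The first is modular decomposition.

\begin{theorem}[\cite{MS}]\label{thm:md}
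Given a graph on $n$ vertices, one can in time $O(n^2)$ either find a
proper homogeneous set or establish that the graph is prime.
\end{theorem}

The second is the textbook minimum cut algorithm for bipartite graphs.
Add an arc of capacity $w(v)$ from a source to each vertex $v$ of one
side, add an arc of capacity $w(v)$ from each vertex $v$ of the other
side to a sink, and direct all edges from the first side to the second
with infinite capacity.  A minimum cut gives a vertex cover of minimum
weight, whose complement is an optimal stable set.  The $O(n^3)$
maximum flow algorithm of \cite{MPM} therefore yields the following.

\begin{theorem}\label{thm:bip}
MWSS is solvable in time $O(n^3)$ on $n$-vertex bipartite graphs.
\end{theorem}

The next lemma combines two standard reductions, namely contracting a
homogeneous set (see \cite{LM}) and branching on a vertex (see
\cite{BM7}).

\begin{lemma}\label{lem:rec}
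Let ${\cal G}$ be a hereditary class and let $k\ge 2$ be a constant.
Assume that, given any weighted prime graph $G\in{\cal G}$ on $n\ge 3$
vertices, one can find in time $O(n^k)$ some vertex $v$ together with a
maximum weight stable set of $G\setminus N[v]$.  Then MWSS is solvable
in time $O(n^{k+1})$ on all $n$-vertex graphs in ${\cal G}$.
\end{lemma}
\begin{proof}
Let $G\in{\cal G}$ have $n$ vertices.  If $n\le 2$ we solve the problem
directly.  Otherwise we apply Theorem~\ref{thm:md} and proceed
recursively.

If $G$ has a proper homogeneous set $S$, we compute an optimal stable
set $I$ of $G[S]$.  We then delete all of $S$ except one vertex $s$,
give $s$ the weight of $I$, and compute an optimal stable set $J$ of the
resulting graph.  We return $J$, with $s$ replaced by $I$ if $s\in J$.
This is correct because all vertices of $S$ have the same neighbors
outside $S$, so in any stable set that meets $S$ the part inside $S$
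can be exchanged for $I$ without loss of weight.

If $G$ is prime, the hypothesis gives a vertex $v$ and an optimal stable
set $I$ of $G\setminus N[v]$.  We compute an optimal stable set $J$ of
$G\setminus\{v\}$ and return the heavier of $I\cup\{v\}$ and $J$.

Every recursive call is made on an induced subgraph of $G$ with at least
$2$ and at most $n-1$ vertices.  For $n\ge 2$ the total number of calls,
including the first, is at most $2n-3$.  This is clear for $n=2$, and
by induction the two cases above give at most
\[
1+(2|S|-3)+\bigl(2(n-|S|+1)-3\bigr)=2n-3
\quad\mbox{and}\quad 1+\bigl(2(n-1)-3\bigr)=2n-4
\]
calls respectively.  Each call takes time $O(n^k)$ apart from its
recursive calls.  \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Let ${\cal B}$ be the class of graphs in which every non-empty prime
induced subgraph $H$ has a vertex whose non-neighborhood in $H$ is
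bipartite.  This class is hereditary.  In a prime graph of ${\cal B}$ we
find such a vertex in time $O(n^3)$ by testing all vertices, and we
solve MWSS in its non-neighborhood by Theorem~\ref{thm:bip}.  So
Lemma~\ref{lem:rec}, with $k=3$, solves MWSS in ${\cal B}$ in time
$O(n^4)$.

Now take any vertex $u$ of a prime $(P_6,\mbox{bull})$-free graph $G$.
Theorem~\ref{thm:structure} says that $G\setminus N[u]\in{\cal B}$.
Hence the hereditary class of $(P_6,\mbox{bull})$-free graphs satisfies
the hypothesis of Lemma~\ref{lem:rec} with $k=4$, and the bound
$O(n^5)$ follows.  \qed

\section{Proofs}\label{sec:proofs}

Primality is used only through the following familiar observation.

\begin{lemma}\label{lem:edge}
Let $G$ be a prime graph and let $X\subsetneq V(G)$ be a set that is not
stable.  Then there are adjacent vertices $y,z\in X$ and a vertex
$v\in V(G)\setminus X$ that is adjacent to $y$ and not to $z$.
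\end{lemma}
\begin{proof}
Let $K$ be the vertex set of a component of $G[X]$ with $|K|\ge 2$.
Since $G$ is prime, some vertex $v\notin K$ is mixed on $K$.  As $v$ has
a neighbor in $K$, it is not in $X$.  As $G[K]$ is connected, one of its
edges joins a neighbor $y$ of $v$ to a non-neighbor $z$ of $v$.  \qed
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $G$ be a prime bull-free graph and let $S\subseteq V(G)$ be a set
that is not stable.  If some vertex outside $S$ is anticomplete to $S$,
then there are adjacent vertices $x,d\notin S$ such that $x$ is
anticomplete to $S$ and $d$ is mixed on $S$.
\end{lemma}
\begin{proof}
Let $Z\neq\emptyset$ be the set of vertices outside $S$ that are
anticomplete to $S$, and let $D$ be the set of vertices outside $Z$ that
have a neighbor in $Z$.  Each vertex of $D$ lies outside $S$ and has a
neighbor in $S$.  If one of them is mixed on $S$ we are done, so suppose
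that all of them are complete to $S$.

Let $X$ be the set of vertices outside $Z\cup D$ that are complete to
$D$.  Then $S\subseteq X\neq V(G)$, so Lemma~\ref{lem:edge} gives
adjacent vertices $y,z\in X$ and a vertex $v\notin X$ adjacent to $y$
and not to $z$.  We have $v\notin Z$ because $y$ has no neighbor in $Z$,
and $v\notin D$ because $z$ is complete to $D$.  Since $v\notin X$, it
follows that $v$ has a non-neighbor $d\in D$.  Let $x\in Z$ be a
neighbor of $d$.  The vertices $y,v,z$ lie outside $Z\cup D$, so none of
them is adjacent to $x$.  Now $\{x,d,y,v,z\}$ induces a bull, a
contradiction.  \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:structure}.}
If $H$ has no edge, any vertex will do.  Otherwise we apply
Lemma~\ref{lem:mixed} to $G$ and $S=V(H)$, which is possible since $u$
is anticomplete to $V(H)$.  We obtain adjacent vertices
$x,d\notin V(H)$ such that $x$ is anticomplete to $V(H)$ and $d$ is
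mixed on $V(H)$.  Put $A=N_H(d)$, so that
$\emptyset\neq A\neq V(H)$.  First:
\begin{equation}\label{eq:A}
\mbox{$A$ is a stable set.}
\end{equation}
Proof: If not, Lemma~\ref{lem:edge}, applied to the prime graph $H$,
gives adjacent vertices $y,z\in A$ and a vertex $v\in V(H)\setminus A$
adjacent to $y$ and not to $z$.  Then $\{x,d,y,v,z\}$ induces a bull.
This proves (\ref{eq:A}).

\medskip

Among the vertices of $A$, let $a$ be one whose degree in $H$ is
largest.  Put $B=N_H(a)$ and $C=V(H)\setminus(A\cup B)$.
By~(\ref{eq:A}), the sets $A,B,C$ partition $V(H)$, and so $d$ has no
neighbor in $B\cup C$.  Next:
\begin{equation}\label{eq:B}
\mbox{If $y,z\in C$ are adjacent, then no vertex of $B$ is mixed on
$\{y,z\}$.}
\end{equation}
Proof: If $b\in B$ is adjacent to $y$ and not to $z$, say, then
$x$-$d$-$a$-$b$-$y$-$z$ is an induced $P_6$.  This proves (\ref{eq:B}).

\medskip

Finally:
\begin{equation}\label{eq:C}
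\mbox{$C$ is a stable set.}
\end{equation}
Proof: If not, Lemma~\ref{lem:edge}, applied to $H$, gives adjacent
vertices $y,z\in C$ and a vertex $v\in A\cup B$ adjacent to $y$ and not
to $z$.  By~(\ref{eq:B}) we have $v\in A$.  The vertex $y$ is adjacent
to $v$ and not to $a$, so $v\neq a$, and $v$ is not adjacent to $a$
by~(\ref{eq:A}).  Since $|N_H(a)|\ge|N_H(v)|$ and
$y\in N_H(v)\setminus N_H(a)$, some vertex $b\in B$ is not adjacent to
$v$.  By~(\ref{eq:B}), $b$ is complete or anticomplete to $\{y,z\}$.  In
the first case $\{a,b,y,v,z\}$ induces a bull.  In the second case
$b$-$a$-$d$-$v$-$y$-$z$ is an induced $P_6$.  This proves (\ref{eq:C}).

\medskip

The non-neighborhood of $a$ in $H$ has vertex set
$(A\setminus\{a\})\cup C$, so it is bipartite by (\ref{eq:A}) and
(\ref{eq:C}).  \qed

\section{Conclusion}

We have kept the subroutines elementary, at some cost in running time.
Brandst\"adt, Klembt and Mahfud \cite{BKM} solve MWSS in time $O(n^2)$
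in $(P_6,\mbox{triangle})$-free graphs, and their algorithm can replace
Theorem~\ref{thm:bip}.  Moreover, the vertex $a$ can be found from $G$
and $H$ in time $O(|V(G)|^2)$ by following Section~\ref{sec:proofs},
instead of by testing all vertices.  With these two changes each call in
the inner recursion takes time $O(n^2)$, and the whole algorithm takes
time $O(n^4)$.

The absence of an induced $P_6$ was needed only in (\ref{eq:B}) and
(\ref{eq:C}).  It would be interesting to know whether branching inside
prime subgraphs can also shorten the proof for
$(P_7,\mbox{bull})$-free graphs \cite{MP7}.

\begin{thebibliography}{99}

\bibitem{Alex}
V.E.~Alekseev.  On the local restrictions effect on the complexity of
finding the graph independence number.  In {\it Combinatorial-Algebraic
Methods in Applied Mathematics}, Gorky University Press (1983), 3--13
(in Russian).

\bibitem{BKM}
A.~Brandst\"adt, T.~Klembt, S.~Mahfud.  $P_6$- and triangle-free graphs
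revisited: structure and bounded clique-width.  {\it Discrete Math.
Theor. Comput. Sci.} 8 (2006), 173--188.

\bibitem{BMbull}
A.~Brandst\"adt, R.~Mosca.  Maximum weight independent sets in
odd-hole-free graphs without dart or without bull.  {\it Graphs Combin.}
31 (2015), 1249--1262.  Section numbers refer to arXiv:1209.2512.

\bibitem{BM7}
A.~Brandst\"adt, R.~Mosca.  Maximum weight independent sets for
($P_7$,\,triangle)-free graphs in polynomial time.  {\it Discrete Appl.
Math.} 236 (2018), 57--65.  arXiv:1511.08066.

\bibitem{CRST}
M.~Chudnovsky, N.~Robertson, P.~Seymour, R.~Thomas.  The strong perfect
graph theorem.  {\it Ann. of Math.} 164 (2006), 51--229.

\bibitem{CS}
M.~Chudnovsky, S.~Safra.  The Erd\H{o}s--Hajnal conjecture for bull-free
graphs.  {\it J. Combin. Theory Ser. B} 98 (2008), 1301--1310.

\bibitem{GKPP}
A.~Grzesik, T.~Klimo\v{s}ov\'a, M.~Pilipczuk, M.~Pilipczuk.
Polynomial-time algorithm for maximum weight independent set on
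$P_6$-free graphs.  {\it ACM Trans. Algorithms} 18 (2022), 4:1--4:57.

\bibitem{LVV}
D.~Lokshtanov, M.~Vatshelle, Y.~Villanger.  Independent set in
$P_5$-free graphs in polynomial time.  In {\it Proc. SODA 2014},
570--581.

\bibitem{LM}
V.V.~Lozin, M.~Milani\v{c}.  A polynomial algorithm to find an
independent set of maximum weight in a fork-free graph.  {\it J.
Discrete Algorithms} 6 (2008), 595--604.

\bibitem{MP}
F.~Maffray, L.~Pastor.  The maximum weight stable set problem in
($P_6$,\,bull)-free graphs.  In {\it Proc. WG 2016}, Lecture Notes in
Comput. Sci. 9941, 85--96.  arXiv:1602.06817.

\bibitem{MP7}
F.~Maffray, L.~Pastor.  Maximum weight stable set in ($P_7$,\,bull)-free
graphs and ($S_{1,2,3}$,\,bull)-free graphs.  {\it Discrete Math.} 341
(2018), 1449--1458.  arXiv:1611.09663.

\bibitem{MPM}
V.M.~Malhotra, M.~Pramodh Kumar, S.N.~Maheshwari.  An $O(|V|^3)$
algorithm for finding maximum flows in networks.  {\it Inform. Process.
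Lett.} 7 (1978), 277--278.

\bibitem{MS}
R.M.~McConnell, J.P.~Spinrad.  Modular decomposition and transitive
orientation.  {\it Discrete Math.} 201 (1999), 189--241.

\bibitem{Penev}
I.~Penev.  Coloring bull-free perfect graphs.  {\it SIAM J. Discrete
Math.} 26 (2012), 1281--1309.

\end{thebibliography}

\end{document}
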